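\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newenvironment{Note}{\par\noindent{\bf Note. }}{\par}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mes}{mes}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}

\title{A short proof of Tumanov's conditions for sectoriality and compactness of the resolvent of a Sturm--Liouville operator with distributional potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short, self-contained proofs of Tumanov's necessary condition and of his criteria for compactness of the resolvent of a Sturm--Liouville operator with a complex potential $q\in W_{2,loc}^{-1}(\RR_+)$. Necessity follows from one explicit test function. For sectoriality and sufficiency we split $q$, on the whole half-line, into a measure with values in a sector and a subordinate term, and apply the Lax--Milgram lemma.
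\end{abstract}

\section{Main results}

Consider the expression $-y''+qy$ on $\RR_+=[0,+\infty)$, where $q=s'$ in the sense of distributions and $s\in L_{2,loc}(\RR_+)$ is complex-valued. Following Savchuk and Shkalikov \cite{SavchShkal}, it is understood as
\begin{equation}
\label{eql}
l(y)=-(y^{[1]})'-sy^{[1]}-s^2y=-(y^{[1]})'-sy',\qquad y^{[1]}=y'-sy.
\end{equation}

For real $q$ bounded below, Molchanov \cite{Molchanov} proved that the spectrum is discrete exactly when $s(x+a)-s(x)\to+\infty$ for every $a>0$. Brinck \cite{Brinck} and Ismagilov \cite{Ismagilov} replaced the lower bound on $q$ by one-sided conditions on the increments of $s$. Real measures as potentials were treated in \cite{AlbKostMal,MikhMol}, and complex locally integrable potentials in \cite{Tum24}. Tumanov \cite{Tum25} obtained a necessary condition valid for every complex $s\in L_{2,loc}(\RR_+)$, and showed that it is a criterion under a sectorial version of Ismagilov's hypothesis. Our purpose is to prove these results more simply.
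\bigskip

The {\it minimal operator} in $L_2(\RR_+)$ acts by $L_0y=l(y)$ on the domain
\begin{multline*}
\mathscr{D}_0=\bigl\{y\ \big|\ y,y^{[1]}\in AC_{loc}(\RR_+),\ l(y)\in L_2(\RR_+),\\
y(0)=y^{[1]}(0)=0,\ \supp y\mbox{ is compact}\bigr\}.
\end{multline*}
Let $\Lambda_{\alpha,\beta}=\{\rho e^{i\varphi}\mid\rho\ge0,\ \alpha\le\varphi\le\beta\}$. An operator is {\it strictly sectorial} if its numerical range lies in a translate of such a sector with $\beta-\alpha<\pi$.

We write $\|\cdot\|$ and $\|\cdot\|_I$ for the norms in $L_2(\RR_+)$ and $L_2(I)$. The space $L_{2,unif}(\RR_+)$ consists of the functions $f$ with $\sup_{x\ge0}\|f\|_{[x,x+1]}<\infty$. The letter $C$ stands for various positive constants, and integrals without limits are over $\RR_+$. Finally,
$$
\Omega_a(x)=\int\limits_x^{x+a}\int\limits_x^{x+a}|s(\xi)-s(\eta)|^2\,d\xi\,d\eta .
$$

The following four statements are Theorems 1--4 of \cite{Tum25}. The first two are the principal ones.

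\begin{Theorem}
\label{thness}
Let $s\in L_{2,loc}(\RR_+)$ be arbitrary. If some extension of $L_0$ has compact resolvent, then
\begin{equation}
\label{eqosc}
\lim_{x\to+\infty}\Omega_a(x)=+\infty\quad\mbox{for every }a>0.
\end{equation}
\end{Theorem}

\begin{Theorem}
\label{thcriter}
Let $-\pi<\alpha\le\beta<\pi$, $\beta-\alpha<\pi$, $d>0$ and $f,g\in L_{2,unif}(\RR_+)$. Suppose that
\begin{equation}
\label{eqhyp}
s(x)+f(x)-s(t)-g(t)\in\Lambda_{\alpha,\beta}
\end{equation}
for all, or almost all, pairs $(x,t)$ with $0\le x-t\le d$. Then $L_0$ is strictly sectorial, and \eqref{eqosc} is necessary and sufficient for $L_0$ to have an extension with compact resolvent.
\end{Theorem}

The criterion can also be put in the forms given to it by Ismagilov and by Brinck.

\begin{Theorem}
\label{thismag}
Under the hypotheses of Theorem \ref{thcriter}, an extension of $L_0$ with compact resolvent exists if and only if, for every $A>0$,
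\begin{equation}
\label{eqismag}
\lim_{b\to+\infty}\mes\bigl\{(x,t)\in[b,b+d]^2\ \big|\ |s(x)-s(t)|<A\bigr\}=0 .
\end{equation}
\end{Theorem}

\begin{Theorem}
\label{thbrinck}
Let $\alpha,\beta,d$ be as in Theorem \ref{thcriter}, let $z_0\in\CC$, and suppose that $s(x)-s(t)\in z_0+\Lambda_{\alpha,\beta}$ whenever $0\le x-t\le d$. Then $L_0$ is strictly sectorial. It has an extension with compact resolvent if and only if $|s(x+a)-s(x)|\to+\infty$ as $x\to+\infty$ for every $a>0$.
\end{Theorem}

In \cite{Tum25}, Theorem \ref{thness} is proved by showing that certain test functions exist. The argument passes to the limit in a sequence of fundamental systems of solutions, proves that the limits are independent, and estimates the singular values of Cauchy operators by a lemma from \cite{Tum24}. We write the test functions down, and no differential equation has to be solved. The formula is an approximate version of the classical Riccati substitution. Zelenko \cite{Zelenko} used the Riccati equation to obtain necessary conditions for real semi-bounded operators, and our correction of $s$ by $-\int s^2$ is a gauge change in the sense of \cite{LSW}.

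The proof of Theorem \ref{thcriter} in \cite{Tum25} rests on a sectorial version of Ismagilov's localization principle (see \cite{MMN} for the self-adjoint distributional case). That principle in turn needs two compactness lemmas, the representation theorems for forms, a partition of unity and a density lemma for $\mathscr{D}_0$. We need none of these. We do keep one idea from \cite{Tum25}: on a short segment, $s$ is compared with a running supremum taken in coordinates along the sides of the sector. Our observation is that these suprema can be joined into monotone functions on all of $\RR_+$, at the cost of adding a constant to $q$. What remains is a standard form bound, as in Hryniv and Mykytyuk \cite{HrMyk}, and a tail estimate of the kind familiar from Molchanov's theorem. Both are proved below. The counterexamples and the perturbation theorem of \cite{Tum25} are not considered here.

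Section \ref{sect2} proves Theorem \ref{thness}, section \ref{sect3} decomposes $s$, and section \ref{sect4} proves Theorems \ref{thcriter}--\ref{thbrinck}.

\section{The necessary condition}
\label{sect2}

{\noindent\bf Proof of theorem \ref{thness}.}
Suppose that \eqref{eqosc} fails. Then there are $a,K>0$ and pairwise disjoint segments $I_k=[a_k,a_k+a]$ with $\Omega_a(a_k)\le aK^2$. Taking $c_k=s(\eta)$ for a suitable $\eta\in I_k$, we get $\|s-c_k\|_{I_k}\le K$.

Fix $k$. Replacing $s$ by $s-c_k$ adds $c_ky$ to $y^{[1]}$, and by \eqref{eql} it changes neither $l$ nor $\mathscr{D}_0$. So in constructing the $k$-th test function we may assume that $\|s\|_{I_k}\le K$. On $I_k$ put
$$
r(x)=-\int\limits_{a_k}^x s^2\,d\xi,\qquad
w(x)=\exp\int\limits_{a_k}^x(s+r)\,d\xi,\qquad
y_k=\chi w,
$$
and let $y_k=0$ elsewhere. Here $\chi$ is the translate to $I_k$ of a fixed function of norm $1$ from $C_0^\infty(0,a)$. We have
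$$
|r|\le K^2,\qquad e^{-B}\le|w|\le e^{B},\qquad B=K\sqrt a+K^2a .
$$
The quasi-derivative $y_k^{[1]}=(\chi'+r\chi)w$ is absolutely continuous, and
\begin{align*}
(y_k^{[1]})'&=\bigl(\chi''+r\chi'-s^2\chi+(s+r)(\chi'+r\chi)\bigr)w,\\
sy_k'&=\bigl(s\chi'+s^2\chi+sr\chi\bigr)w .
\end{align*}
The terms with $s^2$ cancel in the sum, so
$$
l(y_k)=-\bigl(\chi''+2(s+r)\chi'+r(2s+r)\chi\bigr)w .
$$
Hence $y_k\in\mathscr{D}_0$, and $e^{-B}\le\|y_k\|\le e^B$, $\|L_0y_k\|\le C$ uniformly in $k$.

If $L\supset L_0$ and $(L-\lambda)^{-1}$ is compact, then the sequence $y_k=(L-\lambda)^{-1}(L_0-\lambda)y_k$ has a convergent subsequence. This is impossible, because the $y_k$ are pairwise orthogonal and $\|y_k\|\ge e^{-B}$.\qquad$\Box$

\section{Decomposition of the antiderivative}
\label{sect3}

\begin{Lemma}
\label{lmmono}
Let $p$ be a real function, let $0\le m\in L_{2,unif}(\RR_+)$, and let $E\subset\RR_+$ be a set of full measure. Suppose that
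\begin{equation}
\label{eqreal}
p(t)-m(t)\le p(x)+m(x)\quad\mbox{for }t,x\in E,\ 0\le x-t<d .
\end{equation}
Then there are a non-decreasing function $P:\RR_+\to\RR$ and a constant $M$ such that
$$
|p(x)+Mx-P(x)|\le m(x)+C\quad\mbox{for }x\in E,\ x\ge d .
$$
\end{Lemma}

{\noindent\bf Proof.} Let $N$ bound the mean values of $m$ over all intervals of length $d/2$. For $k=0,1,\dots$ choose $x_k\in E\cap[kd/2,(k+1)d/2)$ with $m(x_k)\le N$. Then $0<x_{k+1}-x_k<d$. Define
$$
P(x)=2Nk+\sup_{t\in E\cap[x_k,x]}\bigl(p(t)-m(t)\bigr),\qquad x_k\le x<x_{k+1},
$$
and $P(x)=P(x_0)$ for $x<x_0$. On $[x_k,x_{k+1})$ the function $P$ does not decrease, and by \eqref{eqreal}
$$
P(x)\le 2Nk+p(x_{k+1})+m(x_{k+1})\le 2N(k+1)+p(x_{k+1})-m(x_{k+1})=P(x_{k+1}).
$$
So $P$ is finite and non-decreasing on $\RR_+$. For $x\in E\cap[x_k,x_{k+1})$, the choice $t=x$ in the supremum and \eqref{eqreal} give
$$
p(x)-m(x)\le P(x)-2Nk\le p(x)+m(x).
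$$
It remains to take $M=4N/d$, for then $0\le Mx-2Nk\le4N$ on $[x_k,x_{k+1})$.\qquad$\Box$
\bigskip

From now on the hypotheses of Theorem \ref{thcriter} are in force. Since $|\alpha|,|\beta|<\pi$, we may widen the sector so that $\alpha\le0\le\beta$ and $0<\beta-\alpha<\pi$. Put
$$
\gamma=\frac{\alpha+\beta}{2},\qquad\theta=\frac{\beta-\alpha}{2},\qquad\mbox{so that }|\gamma|\le\theta<\frac{\pi}{2}.
$$

\begin{Lemma}
\label{lmdec}
There are non-decreasing functions $P_1,P_2:\RR_+\to\RR$, a constant $c\in\CC$ and a function $\sigma\in L_{2,unif}(\RR_+)$ such that
\begin{equation}
\label{eqdec}
s(x)=e^{i\alpha}P_1(x)+e^{i\beta}P_2(x)-cx+\sigma(x).
\end{equation}
If $f,g$ are constant and \eqref{eqhyp} holds for all pairs, then $\sigma$ is bounded on $[d,+\infty)$.
\end{Lemma}

{\noindent\bf Proof.} If \eqref{eqhyp} holds for all pairs, let $E=\RR_+$. Otherwise let $E$ be the set of common Lebesgue points of $s,f,g$. The sector is closed and convex, so averaging over small neighbourhoods of $x$ and $t$ gives \eqref{eqhyp} for all $t,x\in E$ with $0<x-t<d$.

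Write complex numbers as $z=e^{i\alpha}z_1+e^{i\beta}z_2$ with real $z_1,z_2$. Then $z\in\Lambda_{\alpha,\beta}$ means $z_1,z_2\ge0$. Hence, for $j=1,2$, the functions $p=s_j$ and $m=|f_j|+|g_j|$ satisfy \eqref{eqreal}, the case $x=t$ being trivial. Take $P_j$ and $M_j$ from Lemma \ref{lmmono}, put $c=e^{i\alpha}M_1+e^{i\beta}M_2$, and define $\sigma$ by \eqref{eqdec}. Then $\sigma\in L_2[0,d]$, and $|\sigma|\le C(|f|+|g|+1)$ on $E\cap[d,+\infty)$.\qquad$\Box$
\bigskip

Let $P=P_1+P_2$. For $t\le x$, the increment of $e^{i\alpha}P_1+e^{i\beta}P_2$ over $[t,x]$ has modulus at most $P(x)-P(t)$. Its projection on the direction $e^{i\gamma}$ equals $\cos\theta\,(P(x)-P(t))$. Therefore
\begin{equation}
\label{eqcomp}
\cos\theta\,\bigl(P(x)-P(t)\bigr)-e(x,t)\le|s(x)-s(t)|\le P(x)-P(t)+e(x,t),
\end{equation}
where $e(x,t)=|c|(x-t)+|\sigma(x)|+|\sigma(t)|$. All three criteria will turn out to be equivalent to Molchanov's condition for $P$:
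\begin{equation}
\label{eqmol}
\lim_{x\to+\infty}\bigl(P(x+h)-P(x)\bigr)=+\infty\quad\mbox{for every }h>0 .
\end{equation}

\section{Sectoriality and the compactness criteria}
\label{sect4}

{\noindent\bf Proof of theorem \ref{thcriter}.}
Let $\nu=dP$ be the Lebesgue--Stieltjes measure of $P$. Let $V$ be the Hilbert space of all $u\in W_2^1(\RR_+)$ with $u(0)=0$ and
$$
\|u\|_V^2=\|u\|^2+\|u'\|^2+\int|u|^2\,d\nu<\infty .
$$
It contains $C_0^\infty(0,+\infty)$, so it is dense in $L_2(\RR_+)$. It also contains $\mathscr{D}_0$, because $y'=y^{[1]}+sy$. We shall use twice the elementary inequality
\begin{equation}
\label{eqelem}
|u(x)|^2\le2|u(t)|^2+2h\|u'\|_J^2,\qquad x,t\in J,
\end{equation}
valid on any interval $J$ of length $h$.
\medskip

{\it Sectoriality.} Let $h\le1$. Average \eqref{eqelem} over $t\in J$, multiply by $|\sigma(x)|^2$, integrate over $x\in J$, and sum over consecutive intervals. Since $\sigma\in L_{2,unif}(\RR_+)$, this gives
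\begin{equation}
\label{eqsigma}
\|\sigma u\|^2\le C\bigl(h^{-1}\|u\|^2+h\|u'\|^2\bigr),\qquad 0<h\le1,
\end{equation}
with $C$ independent of $h$. Consequently the form
$$
\mathfrak{l}[u,v]=(u',v')+e^{i\alpha}\!\int u\overline v\,dP_1+e^{i\beta}\!\int u\overline v\,dP_2-c\,(u,v)-\int\sigma\,(u\overline v)'\,dx
$$
is bounded on $V$. If $u$ or $v$ has compact support, then integration by parts and \eqref{eqdec} give
\begin{equation}
\label{eqparts}
\mathfrak{l}[u,v]=(u',v')-\int s\,(u\overline v)'\,dx=\int\bigl(u^{[1]}\overline v'-su'\overline v\bigr)\,dx .
\end{equation}
One more integration by parts shows that
\begin{equation}
\label{eqform}
\mathfrak{l}[y,v]=(L_0y,v),\qquad y\in\mathscr{D}_0,\ v\in V .
\end{equation}

The numbers $1$, $e^{i\alpha}$, $e^{i\beta}$ have arguments within $\theta$ of $\gamma$. Hence
$$
\re\bigl(e^{-i\gamma}\mathfrak{l}[u,u]\bigr)\ge\cos\theta\Bigl(\|u'\|^2+\int|u|^2\,d\nu\Bigr)-|c|\,\|u\|^2-2\|\sigma u\|\,\|u'\| .
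$$
By \eqref{eqsigma} with small $h$, we have $2\|\sigma u\|\,\|u'\|\le\frac12\cos\theta\,\|u'\|^2+C\|u\|^2$. So for large $\lambda>0$ the form $\mathfrak{b}[u,v]=e^{-i\gamma}\mathfrak{l}[u,v]+\lambda(u,v)$ satisfies
\begin{equation}
\label{eqcoerc}
\re\mathfrak{b}[u,u]\ge\tfrac12\cos\theta\,\|u\|_V^2,\qquad|\mathfrak{b}[u,v]|\le C\|u\|_V\|v\|_V .
\end{equation}
In particular $|\mathfrak{b}[u,u]|\le C\re\mathfrak{b}[u,u]$, so these values lie in a sector of opening less than $\pi$. By \eqref{eqform}, $L_0$ is strictly sectorial.
\medskip

{\it The extension.} By the Lax--Milgram lemma \cite{LaxMilgram}, the bounds \eqref{eqcoerc} imply that every bounded antilinear functional on $V$ equals $\mathfrak{b}[u,\cdot\,]$ for a unique $u\in V$, which depends on it boundedly. Thus there is a bounded operator $R:L_2(\RR_+)\to V$ with
$$
\mathfrak{b}[RF,v]=(F,v),\qquad F\in L_2(\RR_+),\ v\in V .
$$
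It is injective because $V$ is dense. By \eqref{eqform}, $R(e^{-i\gamma}L_0+\lambda)y=y$ for $y\in\mathscr{D}_0$. So $L=e^{i\gamma}(R^{-1}-\lambda)$ extends $L_0$, and its resolvent at the point $-\lambda e^{i\gamma}$ is $e^{-i\gamma}R$.
\medskip

{\it Compactness.} Condition \eqref{eqosc} is necessary by Theorem \ref{thness}. Suppose that it holds. The upper bound in \eqref{eqcomp} gives
$$
\Omega_h(x)^{1/2}\le h\bigl(P(x+h)-P(x)\bigr)+|c|h^2+2\sqrt h\,\|\sigma\|_{[x,x+h]},
$$
and \eqref{eqmol} follows. Hence, for every $h>0$,
$$
\nu_h(T):=\inf_{x\ge T}\nu\bigl((x,x+h)\bigr)\to+\infty\quad\mbox{as }T\to+\infty .
$$
For large $T$, average \eqref{eqelem} over $t\in J$ with respect to $\nu$, integrate over $x\in J$, and sum over the intervals $J=(T+nh,T+(n+1)h)$, $n\ge0$. We obtain
$$
\int\limits_T^{+\infty}|u|^2\,dx\le\Bigl(\frac{2h}{\nu_h(T)}+2h^2\Bigr)\|u\|_V^2 .
$$
Choosing first $h$ and then $T$, we make the factor on the right as small as we please. On $[0,T]$ the unit ball of $V$ is precompact by the Arzel\`a--Ascoli theorem. So the embedding $V\subset L_2(\RR_+)$ is compact, and $R$ is a compact operator in $L_2(\RR_+)$.\qquad$\Box$
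\bigskip

\begin{Note}
The extension $L$ is a restriction of the maximal operator, with the boundary condition $u(0)=0$. Indeed, for $u\in\mathscr{D}(L)$ we have $(Lu,v)=\mathfrak{l}[u,v]$. Taking $v\in C_0^\infty(0,+\infty)$ in \eqref{eqparts} gives $(u^{[1]})'=-Lu-su'\in L_{1,loc}(\RR_+)$. Thus $u^{[1]}\in AC_{loc}(\RR_+)$ and $Lu=l(u)$.
\end{Note}
\bigskip

{\noindent\bf Proof of theorems \ref{thismag} and \ref{thbrinck}.}
We have just shown that \eqref{eqosc} implies \eqref{eqmol}, and that \eqref{eqmol} yields an extension with compact resolvent. By Theorem \ref{thness}, these three properties are equivalent.

If \eqref{eqismag} holds, then $\liminf_{x\to+\infty}\Omega_a(x)\ge A^2\min(a,d)^2$ for every $A$, which is \eqref{eqosc}. Conversely, assume \eqref{eqmol} and fix $A,h>0$. The part of $[b,b+d]^2$ where $|x-t|<h$ has measure at most $2dh$. At any other point of the square where $|s(x)-s(t)|<A$, the lower bound in \eqref{eqcomp} gives
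$$
|\sigma(x)|+|\sigma(t)|\ge\cos\theta\,\inf_{\xi\ge b}\bigl(P(\xi+h)-P(\xi)\bigr)-A-|c|d .
$$
The right-hand side tends to $+\infty$ with $b$, while $\|\sigma\|_{[b,b+d]}$ stays bounded. By Chebyshev's inequality, the measure of the set of such points tends to zero. Since $h$ is arbitrary, \eqref{eqismag} follows. This proves Theorem \ref{thismag}.

The hypothesis of Theorem \ref{thbrinck} is \eqref{eqhyp} for all pairs, with $f=-z_0$ and $g=0$. So $L_0$ is strictly sectorial, and by Lemma \ref{lmdec} the function $\sigma$ is bounded on $[d,+\infty)$. By \eqref{eqcomp}, $|s(x+a)-s(x)|\to+\infty$ if and only if $P(x+a)-P(x)\to+\infty$. Thus the condition of Theorem \ref{thbrinck} is equivalent to \eqref{eqmol}.\qquad$\Box$

\end{document}
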